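# Ramification at an unassigned point: a proof without divisor classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farkas proved that a general curve of genus $g\ge2$ has no linear series whose adjusted Brill–Noether number at some point is less than $-1$. His proof computes a divisor class on $\overline M_{g,1}$. We replace that computation by one observation: a divisor in a power of an elliptic curve meets a coordinate axis. We also prove the extension to several marked points, again without using the Picard group of the moduli space.

## 1. Introduction

We work over $\mathbb C$. A $\mathfrak g^r_d$ is a pair $(L,V)$ with $\deg L=d$ and $V\subset H^0(L)$ of dimension $r+1$. At a smooth point $p$ it has vanishing orders $a_0(p)<\dots<a_r(p)$, ramification sequence $(a_i(p)-i)_i$, and weight $w(p)=\sum_i(a_i(p)-i)$. A *Schubert index* is a sequence $\alpha:0\le\alpha_0\le\dots\le\alpha_r\le d-r$. Put $|\alpha|=\sum\alpha_i$ and
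$$\rho(g,r,d)=g-(r+1)(g-d+r)=(r+1)(d-r)-rg .$$

The main theorem of [F] is the following.

**Theorem A.** *Let $g\ge2$ and $\rho(g,r,d)-|\alpha|<-1$. A general curve of genus $g$ has no $\mathfrak g^r_d$ with ramification at least $\alpha$ at any point.*

The same paper states an extension to several points.

**Theorem B.** *Let $g\ge2$, $n\ge0$ and $\rho(g,r,d)-\sum_{j=1}^n|\alpha^j|<-1$. The locus of $(C,p_1,\dots,p_n)\in M_{g,n}$ having a $\mathfrak g^r_d$ with ramification at least $\alpha^j$ at each $p_j$ has codimension at least two.*

### Previous work

Eisenbud and Harris treated ramification at general points by degenerating to a rational curve with elliptic tails [EH1, EH2]. That argument alone does not give Theorem A, because an unassigned point can specialize to a torsion point of a tail. Lehman [L] treated the cases $r\le2$.

Farkas's proof adapts the divisor class method of [EH3]. The one-pointed codimension statement is also attributed to [EH3, Theorem 1.2], for example in [BH]. Farkas's proof uses:

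- the description of $\operatorname{Pic}(\overline M_{g,1})$, which rests on Harer's theorem [H, AC];
- relations among coefficients, obtained by restricting to $\overline M_{0,g+1}$;
- a second restriction, to $\overline M_{3,1}$;
- a case analysis of linear series in genus three.

I know of no earlier proof that avoids the Picard group.

### What is new

The proofs are new; the two statements are not.

Theorem A is proved in §§2–3 with none of the four ingredients above. We use only the existence of limit linear series, the Plücker formula on $\mathbb P^1$, Riemann–Roch in genus one, and basic properties of $\overline M_{g,n}$. The idea is to let the unassigned point fall on an elliptic tail $E$, and then to move the other $g-1$ tails along $E$. A counterexample would cut out a divisor in $E^{g-1}$ that misses every coordinate axis, and there is no such divisor.

Theorem B is proved in §§4–5, which are not needed for Theorem A. The argument is a reduction to two points on a curve of genus two. It also avoids a step in [F] that needs repair; see the final remark.

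We use that $\overline M_{g,n}$ is projective and has finite quotient singularities, so that every divisor on it is $\mathbb Q$-Cartier. This gives:

**(D)** *If $f:T\to\overline M_{g,n}$ is a morphism from an irreducible variety and $D$ is a prime divisor, then every component of $f^{-1}(D)$ has codimension at most one in $T$.*

## 2. Limit linear series

Let $Z\subset\overline M_{g,n}$ be the closure of the locus in Theorem B. For Theorem A, take $n=1$.

By [EH1, §2], a curve $X\in Z$ of compact type carries a crude limit linear series. This consists of a $\mathfrak g^r_d$ on each component, with ramification at least $\alpha^j$ at $p_j$, such that the vanishing sequences on the two branches of each node satisfy
$$a_i+a'_{r-i}\ge d\qquad(0\le i\le r).\tag{1}$$
(Chains of rational curves inserted at nodes during the construction can be deleted, since every $\mathfrak g^r_d$ satisfies $a_i(x)+a_{r-i}(y)\le d$ for $x\ne y$.)

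Cut $X$ at some of its separating nodes into connected *pieces*. The *special points* of a piece $Y$ are its marked points and its cut nodes. If $Y$ has arithmetic genus $g_Y$, put
$$\rho_Y=\rho(g_Y,r,d)-\sum_{q\in Y\text{ special}}w(q).$$
By (1), the two weights at a cut node add up to at least $(r+1)(d-r)$. There is one more piece than there are cut nodes, so we get the usual additivity inequality
$$\sum_Y\rho_Y\ \le\ \rho(g,r,d)-\sum_j|\alpha^j|\ \le\ -2.\tag{2}$$

**Lemma 1.**

(a) *If $Y=\mathbb P^1$, with any special points, then $\rho_Y\ge0$.*

(b) *If $Y$ is an elliptic curve with one special point, then $\rho_Y\ge0$.*

(c) *If $Y=E\cup_xE'$ is a union of two elliptic curves, with one special point, then $\rho_Y\ge-1$.*

*Proof.* Part (a) is the Plücker formula: the weights of all points of $\mathbb P^1$ add up to $(r+1)(d-r)$.

In (b) and (c), let $q$ be the special point and $(L,V)$ the series on the component containing it. Put $c_j=d-a_{r-j}(q)\ge0$. Then
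$$\rho_Y=g_Y+\sum_{j=0}^r(c_j-j-g_Y).\tag{3}$$
The bundle $L_j=L(-a_{r-j}(q)\,q)$ has degree $c_j$, and $V$ provides it with $j+1$ independent sections.

In (b), Riemann–Roch gives $c_j\ge j+1$ for $j\ge1$. Hence $\rho_Y\ge0$.

In (c), say $q\in E$, and let $1\le j\le r$. As we just saw, $a_{r-1}(x)\le d-2$ on $E'$. By (1), $a_1(x)\ge2$ on $E$. So vanishing twice at $x$ is at most one condition on $V$, and $h^0(E,L_j(-2x))\ge j$. Riemann–Roch on $E$ now gives
$$c_0\ge0,\qquad c_1\ge2,\qquad c_j\ge j+2\quad(j\ge2).\tag{4}$$
By (3), $\rho_Y\ge2-2-1=-1$. ∎

## 3. Proof of Theorem A

Fix an elliptic curve $(E,0)$.

**Lemma 2.** *Every prime divisor $H\subset E^m$ meets one of the coordinate axes $A_i=0\times\dots\times E\times\dots\times0$.*

*Proof.* If $H$ misses $A_i$, it has intersection number zero with every translate of $A_i$. It therefore contains every translate that it meets, so $H+A_i=H$. If this held for all $i$, we would have $H=E^m$. ∎

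Suppose Theorem A is false. Then $Z\to\overline M_g$ is surjective, so $Z\subset\overline M_{g,1}$ contains a prime divisor $D$ that maps onto $\overline M_g$.

Let $T$ be the fibre over $(E,0)$ of the forgetful map of stacks $\overline{\mathcal M}_{1,g}\to\overline{\mathcal M}_{1,1}$. This smooth irreducible projective variety is the usual compactified space of configurations of points $p=0,x_1,\dots,x_{g-1}$ on $E$. Points that collide move onto a tree of rational curves. There are two morphisms
$$E^{g-1}\xleftarrow{\ \pi\ }T\xrightarrow{\ \xi\ }\overline M_{g,1}.$$
The birational map $\pi$ records the positions of the $x_i$ on $E$. The map $\xi$ attaches a copy of $E$ as a tail at each $x_i$ and keeps $p$ as the marked point.

**Step 1: $\xi^{-1}(D)$ is nonempty.** Let $X_0\in\overline M_g$ be $\mathbb P^1$ with $g$ copies of $E$ attached, stabilized if $g=2$. Some point of $D$ lies over $X_0$. Its marked point lies on at most one copy of $E$. Regarding $g-1$ unmarked copies as the attached tails, we see that this point of $D$ is in $\xi(T)$.

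**Step 2: $\pi(\xi^{-1}(D))$ meets a coordinate axis.** Let $W$ be a component of $\xi^{-1}(D)$. By (D), it has codimension at most one. If $W$ meets the open set of configurations of distinct points, then $\pi(W)$ is a prime divisor or all of $E^{g-1}$, and Lemma 2 gives the claim. Otherwise $W$ is the boundary divisor where some given subset of the points collides. Then $\pi(W)$ is the locus where those points coincide, which contains the origin.

**Step 3: contradiction.** After renumbering, $D$ contains a curve $X=\xi(t)$ with $\pi(t)=(x,0,\dots,0)$.

If $x=0$, cut $X$ at every node. All pieces are of types (a) and (b) in Lemma 1.

If $x\ne0$, cut $X$ at every node except $x$. The central curve $E$ and the tail at $x$ form a piece of type (c), with special point $0$. All other pieces are of types (a) and (b).

In both cases $\sum_Y\rho_Y\ge-1$, which contradicts (2). This proves Theorem A. ∎

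## 4. Two points on a curve of genus two

The rest of the paper proves Theorem B. We need one more kind of piece.

**Lemma 3.** *There is a smooth pointed curve $(C,q)$ of genus two such that, for every $p\ne q$ and every $\mathfrak g^r_d$ on $C$,*
$$\rho(2,r,d)-w(p)-w(q)\ge-1 .$$

*Proof.* Write $x\mapsto\bar x$ for the hyperelliptic involution.

**Step 1: choice of $C$.** Choose $C$ so that
$$x-\bar x\ \text{ is torsion in }J(C)\text{ only if }x=\bar x.\tag{5}$$
This is a known property of a very general curve (compare [PS]), and here is a proof. Suppose $\operatorname{div}f=N(x-\bar x)\ne0$. Scale $f$ so that $f(y)f(\bar y)=1$. By Riemann–Hurwitz, $f$ has at most four branch values besides $0$ and $\infty$, and they are permuted by $z\mapsto1/z$. So all branch values lie in a set $\{0,\infty,\pm1,s^{\pm1},t^{\pm1}\}$. By Riemann's existence theorem, such curves form countably many families of dimension at most two, whereas $\dim M_2=3$.

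**Step 2: a violation gives four points in a progression.** Suppose $(L,V)$ violates the inequality at $p\neq q$. Write its vanishing orders as $a_0<\dots<a_r$ at $p$ and $b_0>\dots>b_r$ at $q$. The violation says that
$$\sum_i(a_i+b_i+2-d)\ge4 .$$
For each $i$, some nonzero $s_i\in V$ vanishes on $a_ip+b_iq$. In particular $a_i+b_i\le d$. So the integer interval $I_i=[d-1-b_i,\,a_i]$ has $\max(0,a_i+b_i+2-d)\le2$ elements.

These intervals are disjoint. Indeed, both endpoints increase strictly with $i$, so two intervals could overlap only as $\{k-1,k\}$ and $\{k,k+1\}$. The ratio of the two corresponding sections would then have divisor $p-q$, which is impossible.

Thus $\bigcup I_i$ contains four distinct integers $k_1,\dots,k_4$. For $k\in I_i$, the degree one bundle $L(-kp-(d-1-k)q)$ has the section $s_i$. We obtain points $x_1,\dots,x_4\in C$ with
$$x_i-x_j\sim(k_i-k_j)(q-p).\tag{6}$$

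**Step 3: a nonzero intersection number.** Suppose that no $q\in C$ satisfies the lemma. There are countably many quadruples $(k_i)$, so one of them occurs for infinitely many $q$. Hence there are a smooth connected projective curve $B$ and morphisms $p,q,x_1,\dots,x_4:B\to C$ satisfying (6), with $q$ nonconstant and $p$ not identically equal to $q$.

Let $P,Q,\Gamma_i\subset B\times C$ be their graphs. Since $\deg T_C=-2$,
$$(Q-P)^2=-2\deg q-2\deg p-2\,P\cdot Q<0 .$$
In particular, the map $\delta=q-p:B\to J(C)$ is nonconstant, since otherwise $Q-P$ would be numerically a multiple of a fibre over $B$. So the four maps $x_i$ are distinct.

By (6), $\Gamma_i-\Gamma_j$ is linearly equivalent to $(k_i-k_j)(Q-P)$ modulo fibres over $B$. Therefore
$$(\Gamma_1-\Gamma_2)\cdot(\Gamma_3-\Gamma_4)=(k_1-k_2)(k_3-k_4)(Q-P)^2\ne0.\tag{7}$$

**Step 4: wherever two of the $x_i$ agree, at least three agree.** Let $\omega=(\omega_1,\omega_2)$ be a basis of $H^0(K_C)$, so that $\phi=\omega_1/\omega_2$ is the hyperelliptic map. Differentiating (6) gives
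$$x_i^*\omega=u+k_iv,$$
where $u$ and $v=q^*\omega-p^*\omega$ are pairs of $1$-forms on $B$. Here $v\neq0$ because $\delta$ is nonconstant.

If $u$ were a $\mathbb C(B)$-multiple of $v$, at least three of the maps $\phi\circ x_i$ would be equal. Then two of the maps $x_i$ would be equal, which is false. So $u$ and $v$ are independent over $\mathbb C(B)$. It follows that the cross-ratio of the four functions $\phi\circ x_i$ equals that of the $k_i$, a constant different from $0,1,\infty$.

Now suppose $x_i(b)=x_j(b)$ with $i\ne j$. Since the cross-ratio does not degenerate at $b$, there is a third index $l$ with $\phi(x_l(b))=\phi(x_i(b))$. By (6), $\delta(b)$ is torsion, and hence so is $x_l(b)-x_i(b)$. By (5), $x_l(b)=x_i(b)$.

**Step 5: contradiction.** Since $C$ embeds in $J(C)$, the subscheme $\{x_i=x_j\}\subset B$ equals $\{(k_i-k_j)\delta=0\}$. Multiplication by $k_i-k_j$ on $J(C)$ is étale. So any two of the $\Gamma_i$ that meet over $b$ do so with the same multiplicity $m_b$, the vanishing order of $\delta-\delta(b)$ at $b$.

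By Step 4, the graphs meeting over $b$ all pass through one point, and there are at least three of them. Put $\varepsilon_i=1$ if $\Gamma_i$ is among them and $\varepsilon_i=0$ otherwise. The contribution of $b$ to the left side of (7) is
$$m_b(\varepsilon_1-\varepsilon_2)(\varepsilon_3-\varepsilon_4)=0.$$
Summing over $b$ contradicts (7). ∎

## 5. Proof of Theorem B

A *tail* now means an unmarked irreducible component of arithmetic genus one, possibly nodal, that meets the rest of the curve in one point. We use two more classical facts.

- **Limit series on tree-like curves** [EH2, §1]. The setup of §2, including (1) and (2), remains valid when $X$ has nodal tails. On such a tail, $L$ is allowed to be a torsion-free sheaf of rank one and degree $d$. Lemma 1(b) holds with the same proof, since Riemann–Roch and duality hold for these sheaves.
- **Diaz's bound** ([Di]; see also [KS]). A complete subvariety of $\overline M_g$ consisting of curves of compact type has dimension at most $2g-3$.

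Call a stable pointed curve *good* if it can be cut at separating nodes into pieces that are copies of $\mathbb P^1$ or tails, with at most one exception. The exceptional piece may be

- a smooth curve of genus two with at most one special point, or
- the curve $C$ of Lemma 3, with special points $q$ and one other point.

An exceptional piece has $\rho_Y\ge-1$. In the second case this is Lemma 3. In the first case, choose a special point if there is none, which can only lower $\rho_Y$. Riemann–Roch in genus two then gives (4), and (3) applies.

By (2), $Z$ contains no good curve. So Theorem B follows from the next statement.

**Proposition 4.** *For $g\ge2$ and $n\ge0$, every prime divisor $D\subset\overline M_{g,n}$ contains a good curve.*

*Proof.* Every boundary divisor contains a curve made only of copies of $\mathbb P^1$ and $g$ tails. Such a curve is good.

For $n\ge1$, let $f:\overline M_{g,n}\to\overline M_{g,n-1}$ forget the last point. Then one of the following holds:

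1. $D$ is a boundary divisor;
2. $f(D)=\overline M_{g,n-1}$;
3. $D=f^{-1}(D')$ for a prime divisor $D'$.

Indeed, if 1 and 2 fail, then $D'=f(D)$ is a prime divisor meeting $M_{g,n-1}$, and $f^{-1}(D')$ is irreducible.

In cases 1 and 2, $D$ contains a curve with a tail. For case 2, lift a curve with two tails to $D$; the new point lies on at most one of them.

**Genus two.** We use induction on $n$, and we may assume that $D$ is not a boundary divisor. If $n=0$, then $D$ contains a smooth curve, which is good.

In case 3, take a good curve in $D'$ and let the new point collide with a special point. This only adds a piece $\mathbb P^1$. If there is no special point, put the new point anywhere.

In case 2, take $(C,q)$ from Lemma 3. Define $X_0\in\overline M_{2,n-1}$ to be $C$ if $n=1$, and $(C,q)$ if $n=2$. If $n\ge3$, let $X_0$ be $C$ with a $\mathbb P^1$ attached at $q$ and carrying all the marked points. Every curve over $X_0$ is good, and $D$ contains one.

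**For $g\ge3$, $D$ contains a curve with a tail.** We have seen this in cases 1 and 2, and in case 3 it follows from the same statement for $D'$. So we may assume $n=0$.

Since $\dim D=3g-4>2g-3$, Diaz's bound shows that $D$ contains a curve with a nonseparating node. By (D), the preimage of $D$ under the gluing map $\overline M_{g-1,2}\to\overline M_g$ contains a prime divisor $D''$.

If $D''$ is in case 1 or 2, it contains a curve with a tail, and this tail survives the gluing. If $D''$ is in case 3, it contains a curve on which the two marked points have collided. Gluing them produces a nodal tail.

**Induction on $g$.** Let $g\ge3$, and let $F$ be a tail of some curve in $D$. Attaching $F$ at the last marked point defines a morphism $\overline M_{g-1,n+1}\to\overline M_{g,n}$. The preimage of $D$ is nonempty, so by (D) it contains a prime divisor. By induction it contains a good curve. Attaching $F$ to that curve gives a good curve in $D$. ∎

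**Remark.** In the arXiv version of [F], the case $n=2$ of Theorem B uses the linear independence of $\psi_{p_1},\psi_{p_2},B^{p_1}_1,\dots,B^{p_1}_{g-1}$ on $\overline M_{0,g+2}$. Here $B^{p_1}_i$ is the sum of the boundary divisors that separate $p_1$, together with $i$ of the other $g$ points, from $p_2$. These classes satisfy the standard relation $\psi_{p_1}+\psi_{p_2}=\sum_iB_i^{p_1}$, so that step needs a further argument. Sections 4 and 5 do not rely on it, and Farkas's proof of Theorem A is unaffected.

## References

[AC] E. Arbarello, M. Cornalba, *The Picard groups of the moduli spaces of curves*, Topology 26 (1987), 153–171.

[BH] A. Bud, R. Haburcak, *Maximal Brill–Noether loci via degenerations and double covers*, arXiv:2404.15066.

[Di] S. Diaz, *Complete subvarieties of the moduli space of smooth curves*, in Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 1, AMS, 1987, 77–81.

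[EH1] D. Eisenbud, J. Harris, *Limit linear series: basic theory*, Invent. Math. 85 (1986), 337–371.

[EH2] D. Eisenbud, J. Harris, *The Kodaira dimension of the moduli space of curves of genus ≥ 23*, Invent. Math. 90 (1987), 359–387.

[EH3] D. Eisenbud, J. Harris, *Irreducibility of some families of linear series with Brill–Noether number −1*, Ann. Sci. École Norm. Sup. (4) 22 (1989), 33–53.

[F] G. Farkas, *Brill–Noether with ramification at unassigned points*, arXiv:1301.5673 (2013).

[H] J. Harer, *The second homology group of the mapping class group of an orientable surface*, Invent. Math. 72 (1983), 221–239.

[KS] S. Keel, L. Sadun, *Oort's conjecture for $A_g\otimes\mathbb C$*, J. Amer. Math. Soc. 16 (2003), 887–900.

[L] R. C. Lehman, *Brill–Noether-type theorems with a movable ramification point*, arXiv:0804.4657.

[PS] B. Poonen, M. Stoll, *Most odd degree hyperelliptic curves have only one rational point*, Ann. of Math. 180 (2014), 1137–1166.
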